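# Local-frame x-ray absorption spectra of CuGeO₃: sharp bounds from one absorber and exact reconstruction from two

Claude

*Autonomous unpublished manuscript*

## Abstract

Polarized x-ray absorption averages over differently oriented sites, so local-frame spectra have been extracted from it by assuming the principal axes of the site. We remove this assumption. For one absorber, we give in closed form the exact range of a local component compatible with the crystal spectra, for any space group and for dipole or quadrupole transitions. The published out-of-plane Cu component of CuGeO₃ contains an unmeasured off-diagonal spectrum, amplified by a factor of 2.6. For two absorbers sharing a centrosymmetric environment, we show that the missing spectrum follows from crystal-averaged data by an explicit formula. The formula holds in one-electron theory for any potential outside the absorbing sphere. Under an independence condition on the spectra, absorption data in a finite energy window suffice, with no calculated input. The work is analytical and reports no new spectra.

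## I. INTRODUCTION

The spin-Peierls compound CuGeO₃ [1] is built from the same CuO₄ units as many other copper oxides. Its polarized x-ray absorption near-edge structure (XANES) can be compared with theirs once it is referred to axes attached to these units. Such axes also help to locate the electron states that a calculation describes poorly.

The crystal is orthorhombic, with space group *Pbmm* [2]. Copper has site symmetry 2/*m*, with the twofold axis along $c$. The CuO₄ rectangles contain $c$ and occur in two orientations, 69° apart. A Cu site therefore has four independent dipole spectra, while the crystal has three.

Šipr *et al.* [3] resolved their Cu *K*-edge spectra in a local frame, using a procedure developed for CuO [4]. They concluded that one-electron muffin-tin theory fails mainly for the out-of-plane component $p_{z'}$. They left open whether full-potential or many-body effects are responsible. Both can now be calculated [5,6], and Calandra *et al.* [6] found that shake-up dominates the polarized spectra of CuO. The passage from site to crystal spectra was worked out by Brouder *et al.* [7,8], who noted that it loses information. The established route to the lost components is resonant diffraction, in particular forbidden reflections [9], where the phase of the amplitude must also be found.

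Here we treat the inverse problem using absorption alone. We first determine exactly what one absorber reveals about a local component. We then show that a second absorber at the same site supplies what is missing. We know of no earlier derivation of either result.

Some ingredients are borrowed. Our upper bound is a form of Uhlmann's theorem [10], which Marvian and Spekkens [11] applied to symmetric operations. The separation of an absorber from its surroundings is standard in multiple-scattering [12] and embedding [13] theory. The use of two absorbers is in the spirit of isomorphous replacement and of Borg's two-spectra theorem [14].

## II. RESULTS

### A. Observables

At each energy, a site absorbs linearly polarized x rays at the rate $\boldsymbol\varepsilon\cdot A\boldsymbol\varepsilon$. The real symmetric tensor $A$ is positive semidefinite, whatever the electron interactions. The crystal yields its average over the point group $\mathcal G$ [7,8],

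$$P=\langle A\rangle\equiv\frac1{|\mathcal G|}\sum_{g\in\mathcal G}gAg^{T}.\tag{1}$$

For Cu in CuGeO₃, with $x\parallel a$, $y\parallel b$ and $z\parallel c$, the two orientations have

$$A=\begin{pmatrix}p_x&\pm q&0\\ \pm q&p_y&0\\0&0&p_z\end{pmatrix}.\tag{2}$$

The spectrum $q$ cancels in $P$. We follow the site with the upper sign. Its CuO₄ plane has normal $\mathbf n=(\sin\theta,\cos\theta,0)$, with $\theta=34.5^\circ$, and contains $\mathbf t=(\cos\theta,-\sin\theta,0)$. The true out-of-plane spectrum is

$$p_{z'}=\mathbf n\cdot A\mathbf n=p_x\sin^2\theta+p_y\cos^2\theta+q\sin2\theta .\tag{3}$$

### B. Symmetry decomposition

Put $p_t=\mathbf t\cdot A\mathbf t$ and $w=\mathbf t\cdot A\mathbf n$. Then

$$\begin{aligned}p_x&=p_t\cos^2\theta+p_{z'}\sin^2\theta+w\sin2\theta,\\ p_y&=p_t\sin^2\theta+p_{z'}\cos^2\theta-w\sin2\theta.\end{aligned}\tag{4}$$

No symmetry makes $w$ vanish. Solving Eq. (4) as though it did gives the estimates

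$$\hat p_{z'}=p_{z'}-w\tan2\theta,\qquad \hat p_t=p_t+w\tan2\theta,\qquad\tan2\theta=2.6 .\tag{5}$$

Reference [3] takes $A$ to be diagonal in a frame whose $x'$ axis follows a Cu–O bond, at $\phi=40.4^\circ$ to $c$. Averaging that form over the equivalent orientations gives Eq. (4) with $w=0$ and

$$\hat p_t=\hat p_{x'}\sin^2\phi+\hat p_{y'}\cos^2\phi,\qquad p_z=\hat p_{x'}\cos^2\phi+\hat p_{y'}\sin^2\phi .$$

The same $\hat p_{z'}$ results.

In either frame, the estimates are fixed invertible linear functions of $p_x,p_y,p_z$. Triads of measurements that agree in the cell frame therefore agree in both local frames, for every $w$. The triad test of Ref. [3] cannot detect the error (5).

What the data do imply can be stated for any crystal. Let $A$ act on the space of transition operators, which has dimension three for dipole and five for quadrupole transitions. Let $v$ be a unit vector that the site group maps to $\pm v$.

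Split the space into parts $\lambda$, each collecting the copies of one real irreducible representation of $\mathcal G$. Write $v_\lambda$ and $P_\lambda$ for the restrictions to these parts, and define

$$N_\lambda=\langle v_\lambda v_\lambda^T\rangle,\quad s_\lambda=\big\|N_\lambda^{1/2}P_\lambda^{1/2}\big\|_1,\quad U=\sum_\lambda s_\lambda,\quad L=\max(0,\,2s_*-U).\tag{6}$$

Here $\|\cdot\|_1$ is the sum of singular values. The number $s_*$ is the largest $s_\lambda$ belonging to a one-dimensional representation, or zero if there is none.

*The values of $v\cdot Av$ compatible with positivity, site symmetry and the measured $P$ fill exactly the interval $[L^2,U^2]$.*

To prove this, note that averaging $A$ over the site group changes neither $P$ nor $v\cdot Av$. Site symmetry can thus be ignored. By Schur's lemma, Eq. (1) constrains only the diagonal blocks, through $\langle A_\lambda\rangle=P_\lambda$. We first find the range of $r_\lambda=(v_\lambda\cdot A_\lambda v_\lambda)^{1/2}$, dropping the index $\lambda$.

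(i) *We have $r\le s$.* For $r>0$ put $y=Av/r$. Then $v\cdot y=r$, and $yy^T\le A$ by the Cauchy–Schwarz inequality. Let $X$ and $Y$ have columns $gv/\sqrt{|\mathcal G|}$ and $gy/\sqrt{|\mathcal G|}$. Since $XX^T=N$ and $YY^T\le P$, we can write $X=N^{1/2}C_1$ and $Y=P^{1/2}C_2$ with $\|C_1\|,\|C_2\|\le1$. Hence $r=\operatorname{tr}X^TY\le s$.

(ii) *The value $s$ is attained.* Let $O$ be the partial isometry in the polar decomposition of $P^{1/2}N^{1/2}$. Put $T=P^{1/2}ON^{-1/2}$, with the inverse taken on the range of $N$. This matrix commutes with $\mathcal G$. For $y=Tv$ we therefore have $\langle yy^T\rangle=TNT^T\le P$ and $v\cdot y=\operatorname{tr}TN=s$. The tensor $A=yy^T+P-\langle yy^T\rangle$ is admissible and has $r\ge s$.

(iii) *The minimum depends on the dimension $d$ of the representation.* If $d=1$, averaging does nothing, so $A=P$ and $r=s$. If $d\ge2$, write $P=\sum_j\pi_j\Pi_j$, where the $\Pi_j$ project on irreducible subspaces. Choose a unit vector $x_j\perp v$ in each subspace. Since $\langle x_jx_j^T\rangle=\Pi_j/d$, the tensor $A=d\sum_j\pi_jx_jx_j^T$ is admissible and has $r=0$. By convexity, $r$ covers $[0,s]$.

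To join the blocks, write $A=ZZ^T$ with block rows $Z_\lambda$. Then

$$(v\cdot Av)^{1/2}=\Big|\sum_\lambda Z_\lambda^Tv_\lambda\Big|$$

is the length of a sum of vectors of lengths $r_\lambda$. Multiplying each $Z_\lambda$ on the right by its own orthogonal matrix preserves the diagonal blocks and turns these vectors freely. The length therefore ranges from $\max(0,2\max r_\lambda-\sum r_\lambda)$ to $\sum r_\lambda$.

This gives the maximum $U$ and the lower bound $L$. If the largest $s_\lambda$ has $d=1$, the choice $r_\lambda=s_\lambda$ attains $L$. Otherwise $L=0$. We attain it by lowering that largest $r_\lambda$, if necessary, to the sum of the others. Convexity supplies all intermediate values, which completes the proof.

For CuGeO₃ the interval is

$$\big(0.824\sqrt{p_y}-0.566\sqrt{p_x}\big)^2\le p_{z'}\le\big(0.824\sqrt{p_y}+0.566\sqrt{p_x}\big)^2 .\tag{7}$$

Its width is $1.87\sqrt{p_xp_y}$, comparable with the spectra themselves. Narrowing it requires further information.

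### C. Theory of two absorbers

We now adopt a one-electron Hamiltonian $H=-\nabla^2+V$. The real potential $V$ is spherical within a sphere of radius $R$ that contains the core state. Outside this sphere it is arbitrary, apart from the site symmetry. Muffin-tin potentials are a special case.

The dipole operator turns the core state into $S(r)Y_i(\hat{\mathbf r})$, where the $Y_i$ are real $p$ harmonics. For $\operatorname{Im}\zeta>0$, define

$$F_{ij}(\zeta)=\langle SY_i|(H-\zeta)^{-1}|SY_j\rangle .\tag{8}$$

Above the Fermi level, $A(E)=\operatorname{Im}F(E+i0)$, up to a smooth scalar factor.

Consider the solution of $(H-\zeta)\psi=S\sum_i\varepsilon_iY_i$. Its $p$-wave part inside the sphere is $\sum_i(\varepsilon_i\chi_0+c_i\chi)Y_i$. Here $\chi$ is the regular homogeneous radial solution with $\chi(R)=1$. The function $\chi_0$ is the regular solution with source $S$ and $\chi_0(R)=0$. Define

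$$m=R^2\chi'(R),\qquad M=\int_0^R S\chi\,r^2dr,\qquad F_0=\int_0^R S\chi_0\,r^2dr .$$

These atomic functions are meromorphic in $\zeta$ and real on the real axis. Green's identity gives $R^2\chi_0'(R)=-M$.

The rest of $\psi$ consists of the exterior wave and the other interior partial waves. It obeys a source-free equation and is fixed uniquely by $\mathbf c$, because the problem with $\mathbf c=0$ is self-adjoint. Hence $R^2$ times the radial derivative of the $p$ wave just outside the sphere equals $\Lambda\mathbf c$, for some $3\times3$ matrix $\Lambda(\zeta)$.

Green's identity shows that $\Lambda$ is symmetric, $\operatorname{Im}\Lambda>0$ and $\operatorname{Im}m<0$, so $m-\Lambda$ is invertible. Matching derivatives gives $m\mathbf c-M\boldsymbol\varepsilon=\Lambda\mathbf c$. Therefore

$$F=F_0+M^2(m-\Lambda)^{-1}.\tag{9}$$

At an inversion center $\psi$ is odd. The absorber's $s$ and $d$ waves then drop out, and its potential enters $\Lambda$ only through $l=3,5,\dots$

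We mark a second absorber by a tilde, and say that it *shares the environment* if $\tilde\Lambda=\Lambda$. This is exact when the two potentials differ only inside the sphere and only in the $s$, $p$ and $d$ channels. We require $\kappa=\tilde m-m\not\equiv0$.

Shift each response by a scalar:

$$\begin{aligned}\sigma&\equiv F-F_0+\frac{M^2}{\kappa}=\frac{M^2}{\kappa}(\tilde m-\Lambda)(m-\Lambda)^{-1},\\ \tilde\sigma&\equiv\tilde F-\tilde F_0-\frac{\tilde M^2}{\kappa}=-\frac{\tilde M^2}{\kappa}(m-\Lambda)(\tilde m-\Lambda)^{-1}.\end{aligned}\tag{10}$$

The environment cancels in the product:

$$\sigma\tilde\sigma=B\,\mathbb 1,\qquad B=-(M\tilde M/\kappa)^2 .\tag{11}$$

Thus the second absorber measures the *inverse* of the site tensor $\sigma$. Matrix inversion does not commute with the average over sites, and this exposes the missing element.

Let $\sigma_x,\sigma_y,\sigma_z$ be the diagonal elements, which survive the average. Let $h=F_{xy}$, so that $q=\operatorname{Im}h$. With $D=\sigma_x\sigma_y-h^2$, Eq. (11) gives $\tilde\sigma_x=B\sigma_y/D$, $\tilde\sigma_y=B\sigma_x/D$ and $\tilde\sigma_z=B/\sigma_z$. It follows that

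$$\sigma_x\tilde\sigma_x=\sigma_y\tilde\sigma_y,\qquad \sigma_z\tilde\sigma_z=B,\tag{12}$$

and

$$\boxed{\,h^2=\sigma_x\sigma_y\left(1-\frac{\sigma_z\tilde\sigma_z}{\sigma_x\tilde\sigma_x}\right)}\tag{13}$$

*The crystal-averaged responses of two absorbers sharing the environment therefore determine the whole site tensor, up to one overall sign of $h$.*

There is only one sign because $h$ is analytic in the upper half-plane. Reversing it exchanges the two Cu orientations. A single qualitative fact, such as the out-of-plane character of one peak, fixes it for all energies. Equation (3) then gives the true $p_{z'}$.

The argument extends to any centrosymmetric site with two orientations related by a twofold axis or mirror normal $\mathbf e$. The Cu site of monoclinic CuO is an example. The average retains the element $\sigma_e$ and the $2\times2$ block $\sigma_\perp$, and erases the two-component vector $\mathbf h$ that couples them. Two blocks of Eq. (11) read

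$$\sigma_\perp\tilde\sigma_\perp+\mathbf h\tilde{\mathbf h}^T=B,\qquad \mathbf h^T\tilde\sigma_\perp+\sigma_e\tilde{\mathbf h}^T=0 .$$

Eliminating $\tilde{\mathbf h}$ gives, wherever $\sigma_e\ne0$,

$$\mathbf h\mathbf h^T=\sigma_e\big(\sigma_\perp-B\tilde\sigma_\perp^{-1}\big).\tag{14}$$

### D. Self-calibration

Equation (13) seems to need the atomic functions and the real parts of the responses, which involve occupied states and remote energies. We now eliminate these inputs.

Let $W$ be an open energy interval above the Fermi level, on which the responses have continuous boundary values. Both absorbers are referred to the same photoelectron energy. Call a function *smooth* if it is meromorphic in a neighborhood of $W$. From each absorption spectrum form

$$G_i(\zeta)=\frac1\pi\int_W\frac{p_i(E)\,dE}{E-\zeta}.\tag{15}$$

The remainder $\beta_i=\sigma_i-G_i$ consists of the atomic shift and the contribution of states outside $W$. It is smooth and real on $W$. The same holds for $\tilde\beta_i$.

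*Suppose that no nontrivial linear relation with smooth real coefficients connects $p_x,p_y,\tilde p_x,\tilde p_y$, and none connects $p_z,\tilde p_z$. Then the six absorption spectra on $W$ alone determine $q$ on $W$, up to its overall sign.*

Indeed, $B$ is real on $W$, so the imaginary parts of Eq. (12) are

$$\begin{aligned}\tilde p_x\beta_x+p_x\tilde\beta_x-\tilde p_y\beta_y-p_y\tilde\beta_y&=\operatorname{Im}(G_y\tilde G_y-G_x\tilde G_x),\\ \tilde p_z\beta_z+p_z\tilde\beta_z&=-\operatorname{Im}(G_z\tilde G_z).\end{aligned}\tag{16}$$

These equations are linear in the unknown remainders and otherwise contain only data. The difference of two solutions would be a relation of the excluded kind. The solution is therefore unique, and Eq. (13) gives $h^2$.

The relative normalization of the two absorbers is not needed either. A smooth real factor merely rescales $\tilde\sigma$ and $B$, and cancels in Eq. (13).

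Ordinary fine structure can secure the hypothesis. If $\sum c_jp_j=0$, then $\sum c_j\sigma_j$ is real on $W$, and so is smooth by the reflection principle. Suppose that $W$ contains a van Hove point $E_1$, near which

$$\sigma_z=f_1+f_2\sqrt{\zeta-E_1},$$

with $f_1$ and $f_2\not\equiv0$ analytic and $f_1(E_1)^2$ not real. The branch point cancels in $c_1\sigma_z+c_2B/\sigma_z$ only if

$$c_2B=c_1\big[f_1^2-f_2^2(\zeta-E_1)\big].$$

Since $c_1$, $c_2$ and $B$ are real on $W$, this forces $c_1=c_2=0$. One such point thus suffices for the $z$ channel.

The same argument covers the $xy$ block if its principal axes are fixed at any unknown angle other than 45°, and each principal value has such a point where the other is analytic.

For general axes, insert Eq. (10) into a supposed relation and multiply by the $xy$-block determinants of $m-\Lambda$ and $\tilde m-\Lambda$. The result is a polynomial equation of degree at most four in $\Lambda_{xx},\Lambda_{yy},\Lambda_{xy}$, with smooth coefficients. It is not an identity, because the two determinants are distinct irreducible quadratics and their numerators are linear. The hypothesis can therefore fail only for environments that obey such a special equation.

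Uniqueness does not by itself imply stability. For data with a common Lorentzian broadening, form $G_i$ from the broadened spectra. The remainders are still smooth, but now complex. The first of Eqs. (12) becomes

$$\tilde G_x\beta_x+G_x\tilde\beta_x-\tilde G_y\beta_y-G_y\tilde\beta_y+\beta_0=G_y\tilde G_y-G_x\tilde G_x ,\tag{17}$$

where $\beta_0=\beta_x\tilde\beta_x-\beta_y\tilde\beta_y$ is treated as a fifth unknown. The $z$ channel is analogous.

Write Eq. (17) as $\mathcal M\beta=\mathcal Y$, and solve it by least squares on a closed subinterval of $W$, using polynomials of fixed degree. Let $\beta_N$ be the best polynomial approximation to the true $\beta$, with $L^2$ error $\epsilon$. Let $\eta$ be the norm of the residual that the true $\beta$ leaves in the measured equation.

For the fit $\hat\beta$, the vector $\mathcal M(\hat\beta-\beta_N)$ is an orthogonal projection of $\mathcal Y-\mathcal M\beta_N$. Hence

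$$\|\hat\beta-\beta\|\le\epsilon+\frac{\eta+\|\mathcal M\|\,\epsilon}{s_{\min}} .\tag{18}$$

Here $s_{\min}$ is the least singular value of $\mathcal M$ on the polynomials. It can be computed from the measured spectra.

## III. DISCUSSION

We begin with the existing Cu data. Reference [3] compares the estimate $\hat p_{z'}$ with a calculated $p_{z'}$, and Eq. (5) shows that these are different quantities.

Consider a transition dipole tilted from $\mathbf n$ toward $\mathbf t$ by an angle $\alpha$. It has $w=p_{z'}\tan\alpha$, so

$$\hat p_{z'}=p_{z'}(1-2.6\tan\alpha).$$

Two lines of equal true strength, tilted by $+6^\circ$ and $-6^\circ$, would appear in the ratio 0.57. This illustration matters because the main failure reported in Ref. [3] is an inverted intensity ratio within a doublet.

The discrepancy found there in the cell frame is unaffected, as is the sum $p_t+p_{z'}=p_x+p_y$. Its attribution to out-of-plane states is safe wherever $p_t$ is independently known to be small. That is plausible near 8990 eV, where $p_z$ shows only shoulders, but it is an additional assumption.

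Reference [3] also found axes along the sides of the rectangle less consistent than axes along a bond. We cannot account for this within the orthorhombic dipole average. By Sec. II B, the first set of estimates consists of convex combinations of the second, so its largest spread cannot be greater.

The identities (12) bear on the open question of full-potential versus many-body effects. They hold however strongly the potential outside the absorbing sphere departs from muffin-tin form. A violation would exclude all such potentials at once. It would point to many-body effects, to asphericity within the sphere, or to unequal environments.

For instance, let a shake-up satellite of weight $\rho>0$ and energy $\Delta\ne0$ affect only the first absorber. It replaces $F(\zeta)$ by $(1-\rho)F(\zeta)+\rho F(\zeta-\Delta)$. With known atomic functions, the $z$ identity would survive only if $F_{zz}$ were periodic. This is impossible for a nonzero response that decays at infinity.

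The main practical difficulty is finding the second absorber. One candidate is the pair of local spin channels selected by $K\beta$ emission [15,16], measured in the paramagnetic phase. Another is a dilute substituent on the Cu site, such as Zn or Mg.

Neither shares the environment perfectly. If $\tilde\Lambda=\Lambda+\delta\Lambda$, the resolvent identity replaces Eq. (11) by

$$\sigma\tilde\sigma=B\Big[\mathbb 1-\kappa\,(m-\Lambda)^{-1}\delta\Lambda\,(\tilde m-\tilde\Lambda)^{-1}\Big].\tag{19}$$

The bracket in Eq. (13) is of second order in $\kappa$, so useful accuracy requires $\|\delta\Lambda\|\ll|\kappa|$. Spin channels avoid lattice relaxation, but for spin-½ copper $\kappa$ is small and the ligands carry some spin. A substituent can give a larger $\kappa$, but it displaces its neighbors.

We have not established that either choice is accurate enough in CuGeO₃, nor tested the independence condition on measured spectra. The origin of the observed doublet therefore remains undecided. The Ge edge needs no such reconstruction, since the *mm*2 site symmetry makes its tensor diagonal in the cell frame.

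## IV. CONCLUSIONS

Local-frame XANES can be analyzed without assuming local principal axes. For one absorber, Eq. (6) gives the exact range of a local component in any crystal, including all many-body effects. In CuGeO₃ this range is wide, and the earlier decomposition carries an error that its consistency test cannot detect.

For two absorbers sharing the Cu environment, one-electron theory gives the missing spectrum through Eq. (13), for an arbitrary potential outside the absorbing sphere. Under the stated independence condition, six polarized absorption spectra in a finite window determine the complete site tensor in that window, up to exchange of the two orientations. The same data test this whole class of potentials at once.
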